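\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\An}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sta}{\mathrm s}
\newcommand{\uns}{\mathrm u}
\newcommand{\bs}{\mathbf s}
\newcommand{\bn}{\mathbf n}
\newcommand{\tg}{\tilde\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
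\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic analytic convex billiards: a short proof]
{A short proof that generic analytic convex billiards are chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Baldom\'a, Florio, Leguil and M.-Seara: for each rational rotation number in $(0,1)$, a generic analytic strongly convex billiard has a single maximizing periodic orbit, which is hyperbolic and whose homoclinic points are all transverse. The same argument gives the transversality of the invariant manifolds of all hyperbolic periodic orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{strongly convex billiard} is the motion of a point in a plane domain bounded by a closed curve of nowhere vanishing curvature. The point travels along chords and is reflected at the boundary like a ray of light. Birkhoff~\cite{Bir} found periodic orbits of every rational rotation number by maximizing the perimeter of inscribed polygons. By Aubry--Mather theory~\cite{Ban,MF}, any gap between these orbits is crossed by connecting orbits. When the periodic orbits are hyperbolic and the connections are transverse, the billiard has horseshoes.

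For general diffeomorphisms, generic transversality is part of the Kupka--Smale theorem. For billiards it needs a new proof, because only the table may be perturbed, and a change near one boundary point is felt at every bounce there. Donnay~\cite{Don} created transverse homoclinic points near ellipses by changing the curvature at one bounce. With the same technique, which they trace back to Levallois, Dias Carneiro, Oliffson Kamphorst and Pinto-de-Carvalho~\cite{DOP} showed that on a generic smooth table two invariant manifolds which meet have at least one transverse intersection. They point out that their result leaves room for other, tangential, intersections. Xia and Zhang~\cite{XZ} proved that generically every hyperbolic periodic point has a transverse homoclinic point. See~\cite{BDLGT} for higher dimensions and~\cite{BBG} for symplectic billiards.

Recently Baldom\'a, Florio, Leguil and M.-Seara~\cite{BFLS} considered \emph{analytic} tables and \emph{all} the homoclinic points of the maximizing orbits. Their main theorem is the first sentence of the following statement.

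\begin{theoalph}\label{thm:A}
For each $\frac pq\in\Q\cap(0,1)$, a generic analytic strongly convex table has exactly one maximizing periodic orbit of rotation number $\frac pq$; this orbit is hyperbolic, it has homoclinic points, and they are all transverse. Moreover, the stable and unstable manifolds of any two hyperbolic periodic points are transverse wherever they meet.
\end{theoalph}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:A}. We also recover the refinements obtained in~\cite{BFLS}: transversality of the arcs of length $N$ is open and dense, and it can be achieved with a trigonometric polynomial.

The proof in~\cite{BFLS} follows Zehnder~\cite{Zeh} and Genecand~\cite{Gen}. At a tangency, it uses Melnikov-type sums to vary independently the distance and the angle between the two manifolds. Repeated bounces at one boundary point could make these sums cancel. They are therefore classified, with a separate treatment of period two. The tangencies are then removed one by one, by an induction based on their finite order.

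Our proof rests on the following observation. Near a tangency, write the two manifolds as graphs over a variable $x$. Let $G(x,t)$ be the difference of the graphs for a one-parameter family of tables. If the family changes only the \emph{curvature} at a bounce point, then the connecting orbit survives exactly, so $\partial_t^2G=0$ at the tangency. On the other hand $\partial_t\partial_xG$ is a positive sum of squares, with one term for each bounce at that point, and nothing can cancel. Hence
\[
\det D^2G=-(\partial_t\partial_xG)^2<0 .
\]
This inequality persists when the perturbation is replaced by a trigonometric polynomial close to it. By Sard's theorem on a curve, it implies that $G(\cdot,t)$ has only simple zeros for almost every $t$. Thus all nearby tangencies disappear at once.

We need no expansion of the billiard map, no Melnikov formula, no classification of repeated bounces, no induction and no KAM theory. Besides Sard's theorem, the proof of the main theorem uses three classical results, each stated below: the stable manifold theorem, Aubry--Mather theory for rational rotation numbers, and a criterion for uniform hyperbolicity.

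Several ingredients are borrowed. The curvature perturbation is that of~\cite{Don,DOP}. Passing from a smooth perturbation to an analytic one through an open condition is the method of~\cite{Zeh,BT,Gen,BFLS}, and the use of Sard's theorem in families goes back to Thom and Abraham~\cite{AR}. The product of squared sines in Section~\ref{sec:periodic} is taken from~\cite{BFLS}, and Lemma~\ref{lem:MM} is due to MacKay and Meiss~\cite{MM}. Our contribution is the use of the Hessian of $G$ in place of a surjectivity condition. No result of~\cite{BFLS} is used.

Section~\ref{sec:results} contains the precise statements. Section~\ref{sec:proof} reduces the main theorem to two propositions. After recalling Aubry--Mather theory in Section~\ref{sec:AM}, we prove these propositions in Sections~\ref{sec:periodic} and~\ref{sec:tangencies}. The refinements are deduced in Section~\ref{sec:finite}.

\section{Main results}\label{sec:results}

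\subsection{Topology}

Let $\T=\R/\Z$, and let $\cB$ be the set of $\cC^4$ embeddings $\gamma\colon\T\to\R^2$ with nowhere vanishing curvature. It is open in the separable Banach space $\cC^4(\T,\R^2)$. We write $\bn$ for the outward unit normal of $\gamma$, and we call $w\in\cC^4(\T,\R^2)$ an \emph{outward field} along $\gamma$ if $\langle w,\bn\rangle>0$ everywhere. Any trigonometric polynomial uniformly close to $\bn$ is an outward field.

For $r>0$, let $\cC^\omega_r(\T,\R^2)$ be the Banach space of maps $\T\to\R^2$ with a bounded holomorphic extension to the strip $\{|\Im z|<r\}$. Its norm $\|\cdot\|_r$ is the supremum over the strip, and we use the same notation for scalar functions. The space of analytic tables in~\cite{BFLS} is
\[
\cB_r=\cB\cap\cC^\omega_r(\T,\R^2),
\]
with the topology of $\|\cdot\|_r$. Only the following property of it will matter.

\begin{definition}
A set $\cU\subset\cB$ is an \emph{admissible family} if
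\begin{itemize}
\item $\cU$ is an open subset of an affine space $\gamma_*+X$, where $X$ is a Banach space continuously included in $\cC^4(\T,\R^2)$;
\item each $\gamma\in\cU$ has an outward field $w$ such that $\lambda w\in X$ for every real trigonometric polynomial $\lambda$.
\end{itemize}
We give $\cU$ the topology of $X$. A subset of $\cU$ is \emph{Baire generic} if it is a countable intersection of open dense sets; it is then dense.
\end{definition}

The family $\cB_r$ is admissible, by the Cauchy estimates and because $w$ can be taken to be a trigonometric polynomial. So is the family of $\cC^k$ tables, for $4\le k<\infty$.

\subsection{Statement of main results}

The billiard map $f_\gamma$ acts on $\An=\T\times[-\frac\pi2,\frac\pi2]$. The point $(s,\varphi)$ represents the ray leaving $\gamma(s)$ at angle $\varphi$ from the inward normal. The two boundary circles consist of fixed points and account for the rotation number $0\in\R/\Z$. We consider the other rational rotation numbers, always written as $\frac pq$ with $0<p<q$ coprime. The Aubry--Mather set $\cM_{p/q}(\gamma)$ is defined in Section~\ref{sec:AM}.

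The stable and unstable manifolds of a hyperbolic periodic point $P$ are denoted by $W^\sta(P)$ and $W^\uns(P)$. A point is \emph{homoclinic} to a hyperbolic periodic orbit $\cP$ if it lies in $(W^\sta(P)\cap W^\uns(P'))\setminus\cP$ for some $P,P'\in\cP$.

\begin{theorem}\label{thm:main}
Let $\cU$ be an admissible family, for instance $\cU=\cB_r$ with $r>0$. There is a Baire generic set $\widetilde\cU\subset\cU$ such that, for every $\gamma\in\widetilde\cU$ and every $\frac pq\in\Q\cap(0,1)$:
\begin{itemize}
\item $\cM_{p/q}(\gamma)$ contains exactly one periodic orbit $\cP$, and $\cP$ is hyperbolic;
\item $\cP$ has homoclinic points, and all of them are transverse;
\item $\cM_{p/q}(\gamma)$ is uniformly hyperbolic.
\end{itemize}
Moreover, $W^\sta(P)$ and $W^\uns(P')$ are transverse for all hyperbolic periodic points $P,P'$ of $f_\gamma$.
\end{theorem}

For an integer $N\ge1$ and $*=\sta,\uns$, let $W^*_N(P)$ be the set of points of $W^*(P)$ whose distance to $P$ along this curve is at most $N$.\footnote{The arcs are closed. The defining formula in~\cite{BFLS} has a strict inequality, but the proof of openness there treats the arcs as compact.}

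\begin{theorem}\label{thm:open}
Let $\cV^{p/q}_N$ be the set of $\gamma\in\cB$ such that:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} $\cM_{p/q}(\gamma)$ contains exactly one periodic orbit $\cP$, and $\cP$ is hyperbolic;
\item\label{B} $\cP$ has a transverse homoclinic point;
\item\label{C} for all $P,P'\in\cP$, every intersection of $W_N^\sta(P)$ with $W^\uns_N(P')$ is transverse.
\end{enumerate}
Then $\cV^{p/q}_N$ is $\cC^4$-open. Its intersection with any admissible family, in particular with $\cB_r$, is open and dense in that family.
\end{theorem}

\begin{theorem}\label{thm:trig}
Let $\gamma\in\cB_r$ and let $w$ be an outward field along $\gamma$, for instance $w=\bn$. For all $\frac pq$, $N$ and $\epsilon>0$, there is a trigonometric polynomial $\lambda$ with $\|\lambda\|_r<\epsilon$ and $\gamma+\lambda w\in\cV^{p/q}_N$.
\end{theorem}

\begin{corollary}\label{cor:entropy}
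The tables whose billiard map has positive topological entropy form an open dense subset of $\cB_r$. The same holds within the set of trigonometric polynomials in $\cB_r$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}\label{sec:prelim}

We describe a point of the interior of $\An$ by its chord, that is, by the pair $(s,s')\in\T^2$, $s\ne s'$, of two consecutive bounces. An orbit is then a sequence $\bs=(s_i)\in\T^\Z$, and $f_\gamma$ sends $z_i=(s_i,s_{i+1})$ to $z_{i+1}$. Put
\[
\tau(s,s')=\|\gamma(s')-\gamma(s)\|,\qquad e=\frac{\gamma(s')-\gamma(s)}{\tau(s,s')},
\]
and let $e^\perp$ be a unit vector orthogonal to $e$. Differentiation gives $\partial_1\tau=-\langle\dot\gamma(s),e\rangle$, $\partial_2\tau=\langle\dot\gamma(s'),e\rangle$, and
\begin{equation}\label{eq:second}
\begin{gathered}
\partial_{11}\tau=-\langle\ddot\gamma(s),e\rangle+\frac{\langle\dot\gamma(s),e^\perp\rangle^2}{\tau},\qquad
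\partial_{22}\tau=\langle\ddot\gamma(s'),e\rangle+\frac{\langle\dot\gamma(s'),e^\perp\rangle^2}{\tau},\\
\partial_{12}\tau=-\frac{\langle\dot\gamma(s),e^\perp\rangle\langle\dot\gamma(s'),e^\perp\rangle}{\tau}>0 .
\end{gathered}
\end{equation}
The inequality holds because $\gamma$ crosses the line of the chord in opposite directions at the two ends.

Let $e_i$ be the unit vector of the chord $z_i$. The reflection law reads
\begin{equation}\label{eq:reflection}
\partial_2\tau(z_{i-1})+\partial_1\tau(z_i)=\langle\dot\gamma(s_i),e_{i-1}-e_i\rangle=0 .
\end{equation}
At $\gamma(s_i)$, the vector $e_{i-1}$ points outward and $e_i$ points inward. Along an orbit, $e_{i-1}-e_i$ is thus a positive multiple of $\bn(s_i)$, and
\begin{equation}\label{eq:positive}
\langle w(s_i),e_{i-1}-e_i\rangle>0\qquad\text{for every outward field }w .
\end{equation}

The map $(s,\gamma)\mapsto(\gamma(s),\dot\gamma(s))$ is $\cC^3$ on $\T\times\cB$. Since $\partial_{12}\tau>0$, the implicit function theorem applied to~\eqref{eq:reflection} shows that $f_\gamma^{\pm1}(z)$ is $\cC^3$ in $(z,\gamma)$. The change of coordinates $(s,s')\mapsto(s,\varphi)$ is also jointly $\cC^3$.

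A tangent vector $(\xi_0,\xi_1)$ at $z_0$ has iterates $(\xi_i,\xi_{i+1})$, where $\xi$ solves the linearization of~\eqref{eq:reflection}:
\begin{equation}\label{eq:jacobi}
b_{i-1}\xi_{i-1}+a_i\xi_i+b_i\xi_{i+1}=0,\qquad
a_i=\partial_{22}\tau(z_{i-1})+\partial_{11}\tau(z_i),\quad b_i=\partial_{12}\tau(z_i).
\end{equation}
We call such a sequence a \emph{Jacobi field}. A nonzero Jacobi field has no two consecutive zeros. For two Jacobi fields, the Wronskian
\[
\omega_i(\xi,\eta)=b_i(\xi_i\eta_{i+1}-\xi_{i+1}\eta_i)
\]
does not depend on $i$. In other words, $f_\gamma$ preserves the area form $\partial_{12}\tau\,ds\wedge ds'$.

\subsection{Invariant manifolds}

We use the stable manifold theorem in the following form.

\begin{theorem}\label{thm:stable}
Let $P$ be a hyperbolic fixed point of $f^m_\gamma$. Take affine coordinates centered at $P$, with the stable direction as first axis and the unstable one as second axis. There are a square $O=(-\rho,\rho)^2$, a neighborhood $U$ of $\gamma$ in $\cB$ and a $\cC^2$ function $h$ on $(-\rho,\rho)\times U$ with the following property. For $\tg\in U$, the points whose forward $f^m_{\tg}$-orbit stays in $O$ form the graph of $h(\cdot,\tg)$, and this graph is a local stable manifold of the hyperbolic continuation of $P$.
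\end{theorem}

The dependence on the Banach parameter $\tg$ comes with Irwin's proof~\cite{Irw}. Indeed, consider the map
\[
\big((y_k)_{k\ge0},\tg\big)\longmapsto\big(\text{first coordinate of }y_0,\ (y_{k+1}-f^m_{\tg}(y_k))_{k\ge0}\big)
\]
on small sequences in $\ell^\infty(\mathbb N,\R^2)$. It is $\cC^2$, because $f^m_{\tg}(y)$ has bounded third derivatives near $(P,\gamma)$. By hyperbolicity, its derivative with respect to $(y_k)$ is invertible at the zero sequence. The implicit function theorem then gives $h$.

\begin{lemma}\label{lem:bounded}
Let $z_0\in W^\sta(P)$, with $P$ a hyperbolic periodic point. A Jacobi field along the orbit of $z_0$ is tangent to the stable manifold if and only if it is bounded as $i\to+\infty$. The same holds for unstable manifolds as $i\to-\infty$.
\end{lemma}

\begin{proof}
A nonzero tangent field $\xi$ tends to $0$, and $b_i$ stays bounded. If $\eta$ is bounded, the constant $\omega_i(\xi,\eta)$ is therefore $0$, so $\eta$ is a multiple of $\xi$.
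\end{proof}

\subsection{The two perturbations}

Fix an admissible family $\cU$. The first proposition is proved in Section~\ref{sec:periodic}.

\begin{proposition}\label{prop:periodic}
For each $\frac pq$, property~\ref{A} is $\cC^4$-open in $\cB$ and holds on a dense subset of $\cU$.
\end{proposition}

\begin{definition}
A \emph{tangency} is a pair $(\gamma,\bs)$, where $\gamma\in\cU$ and $\bs$ is an orbit of $f_\gamma$, such that $z_0$ is a non-transverse intersection point of $W^\sta(P)$ and $W^\uns(P')$ for some hyperbolic periodic points $P,P'$.
\end{definition}

The second proposition is proved in Section~\ref{sec:tangencies}. It is independent of the first, and of Aubry--Mather theory.

\begin{proposition}\label{prop:tangencies}
The set of $\gamma\in\cU$ which have a tangency is a countable union of nowhere dense subsets of $\cU$.
\end{proposition}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{sec:end}

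By the two propositions, there is a Baire generic set $\widetilde\cU$ of tables which satisfy~\ref{A} for all $\frac pq$ and have no tangency. Let $\gamma\in\widetilde\cU$. The periodic configurations in $\cM_{p/q}(\gamma)$ are the translates of a single one. They form a discrete ordered set, so each has a neighbor above and a neighbor below. Theorem~\ref{thm:AM}\ref{AM3} then provides homoclinic points.

It remains to prove uniform hyperbolicity. We use the criterion of Sacker--Sell and Selgrade, in the form of~\cite[Theorem~1.2]{DFLY}: \emph{a continuous $\mathrm{SL}(2,\R)$ cocycle over a homeomorphism of a compact metric space is uniformly hyperbolic if and only if no nonzero vector has a bounded full orbit.} It applies to $Df_\gamma$ over the compact set $\cM_{p/q}(\gamma)$, in a frame of unit area. By Theorem~\ref{thm:AM}\ref{AM2}, each point of this set lies in $W^\sta(P)\cap W^\uns(P')$ for some $P,P'\in\cP$. By Lemma~\ref{lem:bounded}, a bounded Jacobi field along its orbit is tangent to both manifolds. Since there is no tangency, the field is zero. \qed

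\section{On Aubry--Mather sets of a billiard}\label{sec:AM}

A \emph{configuration} is a sequence $x\in\R^\Z$ with $0\le x_{i+1}-x_i\le1$ for all $i$. Its \emph{translates} are the configurations $(x_{i+j}+k)_i$ with $j,k\in\Z$. We write $x<y$ if $x_i<y_i$ for all $i$. A configuration is \emph{maximizing} if each of its finite segments maximizes $\sum\tau(x_i,x_{i+1})$ among the segments with the same indices and the same endpoints. The Aubry--Mather set $\cM_{p/q}(\gamma)$ consists of the maximizing configurations with $x_i/i\to\frac pq$. We also view it in phase space, through $x\mapsto(x_0,x_1)\bmod1$.

Let $\mathcal D$ be the set of configurations with $x_{i+q}=x_i+p$ for all $i$. It is compact modulo $x\mapsto x+1$. On $\mathcal D$ we have the perimeter function
\[
L_\gamma(x)=\sum_{i=0}^{q-1}\tau(x_i,x_{i+1}).
\]
Two maximizers $x<y$ of $L_\gamma$ are \emph{neighbors} if no maximizer lies strictly between them. The following facts are classical. See~\cite[Sections~3, 5 and~7]{Ban} and~\cite{MF}, and also~\cite[Section~3]{HKS} for a summary in the setting of billiards.

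\begin{theorem}[Aubry, Mather]\label{thm:AM}
The elements of $\cM_{p/q}(\gamma)$ are billiard orbits, and they form a compact invariant subset of the interior of $\An$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{AM1} The periodic elements are exactly the maximizers of $L_\gamma$ on $\mathcal D$. Any two of them satisfy $x<y$, $x=y$ or $x>y$.
\item\label{AM2} Every other element lies strictly between two neighbors. It is asymptotic to one of them as $i\to-\infty$ and to the other as $i\to+\infty$.
\item\label{AM3} Between any two neighbors there are such elements, in both directions.
\end{enumerate}
\end{theorem}

By~\ref{AM1}, two maximizers which share a bounce point are translates of each other. Also, the $q$ bounce points of a maximizer $x$ are distinct in $\T$. Indeed, $x_{l+j}=x_l+k$ implies $x_{i+j}=x_i+k$ for all $i$, so that $k/j=p/q$, which is impossible for $0<j<q$.

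\section{A single hyperbolic maximizing orbit. Proof of Proposition~\ref{prop:periodic}}\label{sec:periodic}

\begin{lemma}\label{lem:MM}
The orbit of a maximizer of $L_\gamma$ is hyperbolic if and only if the Hessian of $L_\gamma$ there is negative definite.
\end{lemma}

\begin{proof}
The Hessian is the nonpositive form $\mathcal Q(\xi)=\sum_{i=0}^{q-1}(a_i\xi_i^2+2b_i\xi_i\xi_{i+1})$ on $q$-periodic sequences. Its kernel consists of the $q$-periodic Jacobi fields, so it is trivial if the orbit is hyperbolic. If the orbit is not hyperbolic, there is a complex Jacobi field $\xi\neq0$ with $\xi_{i+q}=\mu\xi_i$ and $|\mu|=1$. Multiply~\eqref{eq:jacobi} by $\overline{\xi_i}$ and sum over a period. As $b_i>0$, we get
\[
0=\sum_{i=0}^{q-1}\big(a_i|\xi_i|^2+2b_i\Re(\xi_{i+1}\overline{\xi_i})\big)\le\mathcal Q(|\xi|),
\]
so $\mathcal Q$ is not negative definite.
\end{proof}

Thus~\ref{A} says that $L_\gamma$ has a unique maximizer up to translates, and that this maximizer is nondegenerate. By compactness, if $\tg$ is close to $\gamma$, every maximizer of $L_{\tg}$ is close to a maximizer of $L_\gamma$.

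\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
\emph{Openness.} Let $\gamma$ satisfy~\ref{A}. Take a ball around a maximizer on which $D^2L_{\tg}$ is negative definite for all $\tg$ near $\gamma$. For $\tg$ near enough, each maximizer of $L_{\tg}$ has a translate in this ball. It is therefore nondegenerate and, by strict concavity, unique up to translates.

\emph{Density.} Let $\gamma\in\cU$, with the outward field $w$ given by admissibility. Choose a maximizer $\bar x$ of $L_\gamma$ and put
\[
\lambda(s)=\prod_{j=0}^{q-1}\sin^2\big(\pi(s-\bar x_j)\big),\qquad\gamma_t=\gamma-t\lambda w,\qquad L_t=L_{\gamma_t}.
\]
Then $\gamma_t\in\cU$ for small $t$, and $L_t(\bar x)=L_0(\bar x)$. In the interior of $\mathcal D$,
\[
\partial_tL_t(x)=-\sum_{i=0}^{q-1}\lambda(x_i)\,\langle w(x_i),e_{i-1}-e_i\rangle,
\]
where $e_i$ is the unit vector from $\gamma_t(x_i)$ to $\gamma_t(x_{i+1})$. By~\eqref{eq:positive} and compactness, these scalar products are at least some $c>0$ when $t$ is small and $x$ lies in a fixed neighborhood $\mathcal N$ of the set of maximizers of $L_0$. For $x\in\mathcal N$ and small $t>0$, integration gives
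\begin{equation}\label{eq:drop}
L_t(x)\le L_0(x)-ct\sum_{i=0}^{q-1}\lambda(x_i)\le L_t(\bar x)-ct\sum_{i=0}^{q-1}\lambda(x_i).
\end{equation}

For small $t>0$, any maximizer $x$ of $L_t$ lies in $\mathcal N$. By~\eqref{eq:drop}, it maximizes $L_0$ and satisfies $\lambda(x_0)=0$. So it shares a bounce point with $\bar x$, and is a translate of $\bar x$. The points $\bar x_0,\dots,\bar x_{q-1}$ are distinct in $\T$, so $\ddot\lambda(\bar x_j)>0$ for all $j$. Hence~\eqref{eq:drop} also shows that the maximum at $\bar x$ is nondegenerate. Thus $\gamma_t$ satisfies~\ref{A} for all small $t>0$.
\end{proof}

\section{Removing all tangencies. Proof of Proposition~\ref{prop:tangencies}}\label{sec:tangencies}

\subsection{Functions of two variables}

\begin{lemma}\label{lem:sard}
Let $G(x,t)$ be a $\cC^2$ function on an open subset of $\R^2$, with $\det D^2G\ne0$ everywhere. Then, for almost every $t$, the equations $G(x,t)=\partial_xG(x,t)=0$ have no solution $x$.
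\end{lemma}

\begin{proof}
The critical points of $G$ are isolated, so they account for only countably many values of $t$. Away from them, $\{G=0\}$ is a $\cC^2$ curve. The points of this curve where $\partial_xG=0$ are the critical points of the restriction of $t$ to it. By Sard's theorem, the corresponding values of $t$ form a null set.
\end{proof}

\subsection{The splitting function}

Let $(\gamma,\bs)$ be a tangency between $W^\sta(P)$ and $W^\uns(P')$, and let $\xi\ne0$ be a Jacobi field tangent to both manifolds.

\begin{lemma}\label{lem:origin}
After a shift of the indices, $\xi_0\neq0$ and some neighborhood of $s_0$ in $\T$ contains $s_i$ for only finitely many $i$.
\end{lemma}

\begin{proof}
As $|i|\to\infty$, the $s_i$ accumulate only on the finite set $S$ of bounce points of the orbits of $P$ and $P'$. So it suffices to find $i$ with $\xi_i\ne0$ and $s_i\notin S$.

A nonzero Jacobi field has no two consecutive zeros. Hence, at one of the points $P$ and $f_\gamma(P)$, call it $\bar P$, the local stable manifold is the graph of a $\cC^1$ function of the first coordinate. A subsequence of the $z_i$ converges to $\bar P$ along this graph. None of its terms equals $\bar P$: otherwise $z_0=P=P'$, and the intersection would be transverse. Far enough along the subsequence, we therefore have $\xi_i\ne0$, and $s_i$ is close to but different from the first coordinate of $\bar P$. Thus $s_i\notin S$.
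\end{proof}

We index the orbit in this way from now on. We give $\T^\Z$ the uniform distance $d(\bs,\tilde\bs)=\sup_i\operatorname{dist}(s_i,\tilde s_i)$.

\begin{lemma}\label{lem:graphs}
There are $\delta>0$, a neighborhood $I\times U$ of $(s_0,\gamma)$ in $\T\times\cB$, and $\cC^2$ functions $\psi^\sta,\psi^\uns$ on $I\times U$, with values near $s_1$, such that for all $\tg\in U$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ga} the graphs of $\psi^\sta(\cdot,\tg)$ and $\psi^\uns(\cdot,\tg)$ are arcs of the stable and unstable manifolds of the continuations of $P$ and $P'$, respectively;
\item\label{gb} if $\tilde\bs$ is an orbit of $f_{\tg}$ with $d(\bs,\tilde\bs)<\delta$, then $(\tilde s_0,\tilde s_1)$ lies on both graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:stable} at $P$, and choose $n$ such that $z_{km}\in\frac12O$ for all $k\ge n$. Near $(z_0,\gamma)$, the condition that $f^{nm}_{\tg}(z)$ lies on the graph of $h(\cdot,\tg)$ is a scalar $\cC^2$ equation in $(z,\tg)$. At $(z_0,\gamma)$, the kernel of its differential in $z$ is spanned by $(\xi_0,\xi_1)$. Since $\xi_0\ne0$, we can solve it for the second coordinate of $z$. This defines $\psi^\sta$ and gives~\ref{ga}.

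If $\delta$ is small, an orbit as in~\ref{gb} has $\tilde z_{km}\in O$ for all $k\ge n$. Then $\tilde z_0$ solves the equation and is close to $z_0$, so it lies on the graph. The same argument for $f_\gamma^{-1}$ gives $\psi^\uns$.
\end{proof}

Using a real coordinate near $s_1$, we define the \emph{splitting function}
\[
F(x,\tg)=\psi^\sta(x,\tg)-\psi^\uns(x,\tg).
\]
A point lies on the stable manifold of at most one periodic point, and likewise for unstable manifolds. So Lemma~\ref{lem:graphs} shows that every tangency $(\tg,\tilde\bs)$ with $\tg\in U$ and $d(\bs,\tilde\bs)<\delta$ satisfies
\begin{equation}\label{eq:double}
F(\tilde s_0,\tg)=\partial_xF(\tilde s_0,\tg)=0 .
\end{equation}

\subsection{Changing the curvature at one point}

\begin{lemma}\label{lem:key}
Let $w$ be an outward field along $\gamma$. There is $\lambda\in\cC^\infty(\T,\R)$ such that the function $G(x,t)=F(x,\gamma+t\lambda w)$ satisfies $\det D^2G(s_0,0)<0$.
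\end{lemma}

\begin{proof}
By Lemma~\ref{lem:origin}, we can choose $\lambda$ with
\[
\lambda(s_0)=\dot\lambda(s_0)=0,\qquad\ddot\lambda(s_0)=1,
\]
whose support contains no point $s_i\ne s_0$. The curves $\gamma_t=\gamma+t\lambda w$ and $\gamma$ agree to first order at every $s_i$. By~\eqref{eq:reflection}, $\bs$ is an orbit of $f_{\gamma_t}$ for all small $t$. Lemma~\ref{lem:graphs}\ref{gb} gives $G(s_0,t)=0$, and so
\begin{equation}\label{eq:Gtt}
\partial_t^2G(s_0,0)=0 .
\end{equation}

By~\eqref{eq:second}, the Jacobi equation of $\gamma_t$ along $\bs$ is~\eqref{eq:jacobi} with the same $b_i$, and with $a_i$ replaced by $a_i+tc_i$, where
\[
c_i=\ddot\lambda(s_i)\,\langle w(s_i),e_{i-1}-e_i\rangle .
\]
By~\eqref{eq:positive}, $c_i>0$ for the finitely many $i$ with $s_i=s_0$. All the other $c_i$ vanish.

Let $\eta^\sta$ and $\eta^\uns$ be the solutions of this perturbed equation which equal $\xi$ near $+\infty$ and near $-\infty$, respectively. Each of their terms is continuous in $t$, and both solutions equal $\xi$ when $t=0$. By Lemma~\ref{lem:bounded}, they are tangent at $z_0$ to the graphs of $\psi^\sta(\cdot,\gamma_t)$ and $\psi^\uns(\cdot,\gamma_t)$. Hence
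\begin{equation}\label{eq:slopes}
\partial_xG(s_0,t)=\frac{\eta^\sta_1}{\eta^\sta_0}-\frac{\eta^\uns_1}{\eta^\uns_0}
=\frac{\omega_0(\xi,\eta^\sta)}{b_0\xi_0\eta^\sta_0}-\frac{\omega_0(\xi,\eta^\uns)}{b_0\xi_0\eta^\uns_0}.
\end{equation}
For any solution $\eta$ of the perturbed equation,
\[
\omega_i(\xi,\eta)-\omega_{i-1}(\xi,\eta)
=\xi_i(b_{i-1}\eta_{i-1}+b_i\eta_{i+1})-\eta_i(b_{i-1}\xi_{i-1}+b_i\xi_{i+1})
=-tc_i\xi_i\eta_i .
\]
Since $\omega_i(\xi,\eta^\sta)$ vanishes near $+\infty$ and $\omega_i(\xi,\eta^\uns)$ vanishes near $-\infty$, summation gives
\[
\omega_0(\xi,\eta^\sta)=t\sum_{i\ge1}c_i\xi_i\eta_i^\sta,\qquad
\omega_0(\xi,\eta^\uns)=-t\sum_{i\le0}c_i\xi_i\eta_i^\uns .
\]
Insert this in~\eqref{eq:slopes}, divide by $t$ and let $t\to0$:
\begin{equation}\label{eq:Gxt}
\partial_t\partial_xG(s_0,0)=\frac1{b_0\xi_0^2}\sum_{i\in\Z}c_i\xi_i^2\ \ge\ \frac{c_0}{b_0}\ >\ 0 .
\end{equation}
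The lemma follows from~\eqref{eq:Gtt} and~\eqref{eq:Gxt}.
\end{proof}

\subsection{Trigonometric polynomials. End of the proof of Proposition~\ref{prop:tangencies}}

Let $\mathcal T$ be the set of all tangencies, with the $\cC^4$ distance on tables and the distance $d$ on orbits. The orbit of a tangency is asymptotically periodic at both ends. It is thus a uniform limit of sequences in $(\Q/\Z)^\Z$ which are eventually periodic at both ends, and there are countably many such sequences. As $\cC^4(\T,\R^2)$ is separable, $\mathcal T$ is a separable metric space. Every open cover of $\mathcal T$ therefore has a countable subcover. So it suffices to show that \emph{each $(\gamma,\bs)\in\mathcal T$ has a neighborhood whose projection to $\cU$ is nowhere dense in $\cU$.}

A shift of the indices is an isometry of $\mathcal T$ which does not change the table, so we may index $\bs$ as in Lemma~\ref{lem:origin}. Let $F$ be the splitting function, and let $w$ be the outward field along $\gamma$ given by admissibility. For $v\in\cC^4(\T,\R^2)$, the Hessian determinant of $(x,t)\mapsto F(x,\tg+tv)$ at $(x,0)$ is
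\[
H(x,\tg,v)=\partial_x^2F\cdot D_\gamma^2F(v,v)-\big(D_\gamma\partial_xF\cdot v\big)^2,
\]
where the derivatives are taken at $(x,\tg)$. Since $F$ is $\cC^2$, the function $H$ is continuous. By Lemma~\ref{lem:key}, $H(s_0,\gamma,\lambda w)<0$ for some smooth $\lambda$. The Fourier series of $\lambda$ converges in $\cC^4$. Replacing $\lambda$ by a partial sum, we obtain $v\in X$ with $H(s_0,\gamma,v)<0$.

Choose an open neighborhood $I'\times U'\subset I\times U$ of $(s_0,\gamma)$ on which $H(\cdot,\cdot,v)<0$, and a compact neighborhood $K\subset I'$ of $s_0$. Let
\[
Z=\{\tg\in U'\cap\cU:\ F(x,\tg)=\partial_xF(x,\tg)=0\ \text{ for some }x\in K\}.
\]
The set $U'\cap\cU$ is open in $\cU$, and $Z$ is closed in it because $K$ is compact. For $\tg\in Z$, Lemma~\ref{lem:sard} applies to $F(x,\tg+tv)$ with $x\in I'$ and $t$ small. It shows that $\tg+tv\notin Z$ for almost every small $t$. Since $v\in X$, the set $Z$ has empty interior in $\cU$, and so it is nowhere dense. By~\eqref{eq:double}, $Z$ contains the table of every tangency close enough to $(\gamma,\bs)$. \qed

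\begin{remark}
We never needed $D_\gamma F\ne0$, and time reversal is an obstacle to proving it. Suppose that the unstable manifold of a $2$-periodic orbit meets the circle $\{\varphi=0\}$ with a vertical tangent. By the symmetry $\varphi\mapsto-\varphi$, this is a homoclinic tangency. For every nearby table, the unstable manifold still crosses the circle, and the crossing point is still homoclinic. Hence $D_\gamma F=0$ at such a tangency, and the distance between the manifolds cannot be varied to first order. The proof above covers this case along with the others. Reversible orbits raise a related difficulty for Hamiltonian flows; see~\cite{Ber}.
\end{remark}

\section{Arcs of finite length. Proof of Theorems~\ref{thm:open} and~\ref{thm:trig} and Corollary~\ref{cor:entropy}}\label{sec:finite}

A \emph{branch} at $P$ is one of the two half-curves into which $P$ divides $W^\sta(P)$ or $W^\uns(P)$. A branch can have finite length, as in an ellipse. The next lemma ensures that the arcs in~\ref{C} are nevertheless compact.

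\begin{lemma}\label{lem:length}
If $\gamma$ satisfies~\ref{A} and~\ref{C}, every branch at a point $P\in\cP$ has length greater than $N$.
\end{lemma}

\begin{proof}
We treat unstable branches; the stable case is symmetric. The configuration of $P$ has a neighbor on each side. By Theorem~\ref{thm:AM}\ref{AM3}, homoclinic points converge to $P$ along its local unstable manifold from both of the quadrants $P\pm(0,\infty)^2$, in chord coordinates. The nonzero vector along which a branch leaves $P$ cannot belong to both closed quadrants $\pm[0,\infty)^2$. So each of the two branches contains a homoclinic point.

Let $W$ be one of them, and let $Q\in W\cap W^\sta(P')$ with $P'\in\cP$. The map $g=f_\gamma^{2q}$ preserves $W$ and pushes its points towards the far end. Suppose that $W$ has length at most $N$. Then its far end converges to a point, which must be $P'=\lim g^n(Q)$. The part of $W$ beyond $g^n(Q)$ is forward invariant under $g$, and it is arbitrarily close to $P'$ for large $n$. By Theorem~\ref{thm:stable}, it lies in $W^\sta_N(P')$. It also lies in $W^\uns_N(P)$, which contradicts~\ref{C}.
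\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $\gamma\in\cV^{p/q}_N$. Property~\ref{A} persists near $\gamma$ by Proposition~\ref{prop:periodic}, and the maximizing orbit is the continuation of $\cP$. By Lemma~\ref{lem:length}, each arc $W^*_N(P)$ is compact and lies in the interior of an iterate of the local invariant manifold. By Theorem~\ref{thm:stable}, it depends continuously on the table in the $\cC^1$ topology. Transversality of compact arcs is an open condition, and transverse intersections persist. So~\ref{B} and~\ref{C} hold near $\gamma$ as well. Finally, $\cV^{p/q}_N\cap\cU$ contains the dense set $\widetilde\cU$ of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trig}]
Let $E$ be the closure of the real trigonometric polynomials for the norm $\|\cdot\|_r$. Let $X=\{\lambda w:\lambda\in E\}$, with norm $\|\lambda\|_r$. For small $\epsilon$, the set $\{\gamma+\lambda w:\lambda\in E,\ \|\lambda\|_r<\epsilon\}$ is an admissible family. By Theorem~\ref{thm:open}, the $\lambda\in E$ with $\|\lambda\|_r<\epsilon$ and $\gamma+\lambda w\in\cV^{p/q}_N$ form a nonempty open subset of $E$. This subset contains a trigonometric polynomial.
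\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
A smooth diffeomorphism of a compact surface has positive topological entropy if and only if it has a hyperbolic periodic orbit with a transverse homoclinic point. This is the Birkhoff--Smale theorem together with Katok's converse~\cite{Kat}. The latter property is open. Both density statements follow from Theorem~\ref{thm:trig}, with $w$ a trigonometric polynomial.
\end{proof}

\end{document}
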